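\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\F}{\mathbb F}
\newcommand{\cF}{\mathcal F}
\newcommand{\cC}{\mathcal C}
\newcommand{\e}{\varepsilon}
\newcommand{\La}{\Lambda}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{\bf Coupled Backward Stochastic Volterra Integral Equations,
Forward-Backward SDEs, and Non-Existence of Solutions for Smooth Bounded Data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.}
We ask whether a coupled forward-backward stochastic differential equation
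(FBSDE, for short) with bounded smooth coefficients is solvable on every time
horizon. This is true without noise, and it is true for Markovian equations with
non-degenerate noise. We prove that it is false in general. We construct a
Markovian FBSDE with additive noise, zero generator and $C_b^\infty$ coefficients
which has no adapted solution from any initial state. It has no weak solution
with continuous paths either. The same failure occurs for scalar extended
backward stochastic Volterra integral equations coupled to their forward
equation, and for FBSDEs with identity diffusion matrix and random coefficients.
In contrast, for generators independent of $Z$, a solution always exists on a
suitable filtration whose martingales may jump. As applications, we give a smooth
uniformly convex control problem with present bias that has no open-loop
equilibrium, and a smooth mean field game with non-degenerate common noise that
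has no strong equilibrium.

\medskip
\noindent{\bf Keywords.}
Backward stochastic Volterra integral equation, forward-backward stochastic
differential equation, degenerate quasilinear parabolic equation,
time-inconsistency, mean field game, non-existence.

\medskip
\noindent{\bf AMS subject classifications.} 60H10, 60H20, 35K65, 93E20, 91A16.

\section{Introduction}

Fix $T>0$, a $d$-dimensional Brownian motion $W$, and its augmented natural
filtration $\F$. We study the following system, in which $X$, $Y$, $Z$ take
values in $\R^n$, $\R^m$, $\R^{m\times d}$, and $0\le t\le s\le T$:
\begin{equation}\label{sys}\left\{\begin{aligned}
X(s)&=x+\int_0^s b(r,X(r),Y(r,r))\,dr+\int_0^s\sigma(r,X(r),Y(r,r))\,dW(r),\\
Y(t,s)&=\psi(t,X(T))+\int_s^T g(t,r,X(r),Y(t,r),Y(r,r))\,dr-\int_s^TZ(t,r)\,dW(r).
\end{aligned}\right.\end{equation}
The second line is an {\it extended backward stochastic Volterra integral
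equation} (EBSVIE, for short) in the sense of Wang \cite{Wang}. Its diagonal
drives the first line, so we call \eqref{sys} a {\it coupled EBSVIE}. A triple
$(X,Y,Z)$ of measurable random fields is an {\it adapted solution} if
\begin{enumerate}[(i)]
\item $X$ and each $Y(t,\cdot)$ are continuous and adapted, and
$r\mapsto Y(r,r)$ is progressively measurable;
\item each $Z(t,\cdot)$ is progressively measurable, with
$\E\int_t^T|Z(t,r)|^2dr<\infty$;
\item the first equation holds, and the second holds for almost every $t$.
\end{enumerate}
The corresponding partial differential equation (PDE, for short) is the
non-local quasilinear system
\begin{equation}\label{pde}
\Theta_s+\tfrac12\sigma\sigma^\top\!:\Theta_{xx}+\Theta_x b
+g\big(t,s,x,\Theta(t,s,x),\Theta(s,s,x)\big)=0,\qquad \Theta(t,T,x)=\psi(t,x),
\end{equation}
where $b$ and $\sigma$ are evaluated at $(s,x,\Theta(s,s,x))$.

\medskip
Two special cases have been studied in depth. First, suppose that $b$ and
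$\sigma$ do not depend on $Y$. Then the system is decoupled. For smooth data, and
with $g$ also depending on $Z$, Wang \cite{Wang} proved that the EBSVIE is
well-posed on every horizon and represents the classical solution of the PDE.
This extends the Feynman--Kac formula of Pardoux--Peng \cite{PP}. An important
feature of both results is that $\sigma$ may degenerate.

Second, suppose that $\psi$ and $g$ do not depend on $t$. Then the system becomes
a {\it forward-backward stochastic differential equation} (FBSDE, for short):
\begin{equation}\label{fbsde}\left\{\begin{aligned}
dX&=b(s,X,Y)\,ds+\sigma(s,X,Y)\,dW,&X(0)&=x,\\
dY&=-g(s,X,Y)\,ds+Z\,dW,&Y(T)&=\psi(X(T)).
\end{aligned}\right.\end{equation}
Solvability of \eqref{fbsde} on an arbitrary horizon is the central problem of
the theory; see Ma--Yong \cite{MY}. It is known for short horizons or weak
coupling \cite{Ant,PT}, under monotonicity conditions \cite{HP}, for
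deterministic coefficients with non-degenerate $\sigma$ \cite{MPY,Del}, and when
a Lipschitz decoupling field can be constructed \cite{MWZZ}. Weak solutions are
studied in \cite{AM,MZZ}.

The coupling is also what arises in time-inconsistent control, where the
equilibrium control is a function of diagonal values and acts on the state.
Open-loop equilibria, introduced by Hu--Jin--Zhou \cite{HJZ}, are characterized
by coupled systems of this kind \cite{Ham2}, and Hamaguchi \cite{Ham1} solved
such systems on short horizons. For feedback equilibria and non-degenerate noise
see \cite{Yong,LP,WYZZ}. Wei--Yong \cite{WY} single out degenerate noise as an
open direction.

\medskip
The global results for FBSDEs with Lipschitz coefficients quoted above also give
uniqueness. Uniqueness cannot hold in general, because \eqref{pde} includes the
inviscid Burgers equation. Shocks, however, do not destroy existence. If
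$\sigma=0$ and the data are bounded and continuous, then \eqref{fbsde} is a
two-point boundary value problem which always has a solution, by Schauder's
theorem. This leads to a basic question.
\begin{quote}\it
Are \eqref{sys} and \eqref{fbsde} solvable on every horizon when all
coefficients are bounded and smooth?
\end{quote}
A positive answer would carry the probabilistic side of \cite{PP,Wang} over to
degenerate quasilinear equations. To our knowledge the question has been open.
The unsolvable examples we know of have unbounded linear coefficients or a
$Z$-dependent diffusion \cite{Ant,MY}, a discontinuous terminal function
\cite{CDET}, or non-Lipschitz coefficients that admit weak but not strong
solutions \cite{BE,CDL}.

\medskip
We show that the answer is negative, and we locate the obstruction.
\begin{enumerate}[(a)]
\item The main result is Theorem \ref{main}. For each $\tau\in(0,T)$ there is an
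FBSDE with $n=3$, $m=2$, $d=1$, $g=0$, $\sigma=\sigma(s)$ and $C_b^\infty$ data
such that, from every initial state and on every filtered probability space,
$Y$ has to jump at time $\tau$ with positive probability. So there is no adapted
solution, and no weak solution with continuous paths.
\item Existence also fails for \eqref{sys} with scalar $Y$. It fails for
\eqref{fbsde} with $n=m=d=2$, $\sigma=I_2$ and bounded smooth random
coefficients. Thus even the existence part of the theorems in \cite{MPY,Del}
does not extend to random coefficients (Corollary \ref{cor}).
\item If the filtration may be chosen and $Y$ may jump, then \eqref{sys} is
always solvable (Theorem \ref{weak}).
\item Open-loop equilibria of smooth convex time-inconsistent problems, and
strong equilibria of smooth mean field games with non-degenerate common noise,
need not exist (Theorems \ref{ti} and \ref{mfg}).
\end{enumerate}

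The construction has three parts. A linear feedback is tuned so that its Riccati
solution blows up at one instant and then returns. At that instant the equation
inverts a smoothing operator, so a drift which is smooth in a parameter $\lambda$
produces an oscillation of order one for $\lambda>0$ and none for
$\lambda\le0$. A second backward component measures the energy of this
oscillation and sets $\lambda$ to the wrong sign.

Several ingredients have precedents. Linear resonance underlies the classical
examples in \cite{Ant,MY}. The last step resembles the phenomenon found by
Carmona--Delarue--Espinosa--Touzi \cite{CDET}, where a discontinuous monotone
terminal condition is not attained; here the discontinuity is generated by
smooth data. The need for a public coin recalls the discrete-time game of
Harris--Reny--Robson \cite{HRR}. The proof of (c) uses a standard discretization
and compactness method, as in \cite{MZ,CDL}.

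\medskip
Section \ref{s2} fixes the notion of solution and prepares the building blocks.
Section \ref{s3} proves (c), and Section \ref{s4} proves (a) and (b). Section
\ref{s5} contains the applications to equilibria.

\section{Preliminaries}\label{s2}

We write $C_b^\infty$ for the smooth functions which are bounded together with
each of their derivatives. A {\it stochastic basis} is a filtered probability
space $(\Omega,\cF,\F,\P)$ satisfying the usual conditions, together with an
$\F$-Brownian motion $W$. From now on $\F$ may be larger than the filtration of
$W$. We put $\E_s=\E[\,\cdot\,|\cF_s]$ and take all martingales c\`adl\`ag.

\begin{definition}\label{def}
A {\it solution of \eqref{sys} on a stochastic basis} is a measurable pair
$(X,Y)$ with the following properties. The process $X$ is continuous and adapted,
$r\mapsto Y(r,r)$ is progressively measurable, and the first equation of
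\eqref{sys} holds. For almost every $t$, the process $Y(t,\cdot)$ is c\`adl\`ag
and
\begin{equation}\label{ce}
Y(t,s)=\E_s\Big[\psi(t,X(T))+\int_s^Tg(t,r,X(r),Y(t,r),Y(r,r))\,dr\Big],
\qquad s\in[t,T].
\end{equation}
For \eqref{fbsde} we use the same definition, with $Y$ independent of $t$.
\end{definition}

Every adapted solution is a solution in this sense. So is every weak solution
whose martingale part is a true martingale, including a possible component
orthogonal to $W$. For the existence result we use the following assumption.

\medskip\noindent
{\bf (H)} The functions $b,\sigma,\psi,g$ are bounded and uniformly continuous,
with $g(t,s,x,y,y')$ defined for $(t,s)\in[0,T]^2$. Moreover, $g$ is Lipschitz
in $y$ with a constant $L_g$.

\medskip
We now fix the functions used in Sections \ref{s4} and \ref{s5}. Let $k(s)$ be a
multiple of $\exp(-1/(s(1-s)))$ on $(0,1)$ and zero elsewhere, normalized by
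$\int k=1$. Put $k_i(s)=k(s-i)$. Both $k_i$ and $\sqrt{k_i}$ are smooth, and they
are positive exactly on $(i,i+1)$. Choose $\chi\in C_b^\infty(\R)$ with
\[
0\le\chi'\le1,\qquad|\chi|\le3,\qquad\chi(v)=v\ \hbox{ for }|v|\le2 .
\]
Set
\[
c_0=(2\pi)^{-1/2}e^{-\pi^2/2},\qquad c=\pi c_0/8\in(0,1),\qquad
G(v)=2c-\chi(v)^2,
\]
so that $|G|\le9$.

Let $\theta\ge0$ be smooth, zero outside $(-1,1)$, and such that
$\sum_{j\in\mathbb Z}\theta(\cdot-j)=1$. For $j\ge1$ put
$\theta_j(\lambda)=\theta(\lambda^{-1}+1-j)$ if $\lambda>0$, and
$\theta_j(\lambda)=0$ if $\lambda\le0$. For $\lambda>0$ these numbers sum to one,
and at most two of them are non-zero. Define
\begin{equation}\label{M}
M(s,\lambda,w)=\sum_{j\ge1}\theta_j(\lambda)\,e^{-j^2(4-s)/2}\sin(jw),
\qquad s\le4,\quad\lambda,w\in\R,
\end{equation}
and $M=0$ for $s>4$. Then $|M|\le1$, and $M=0$ for $\lambda\le0$. Finally, let
\[
\zeta(s,\lambda,w)=k_3(s)M(s,\lambda,w).
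\]

\begin{lemma}\label{block}
{\rm(i)} If $\varphi\in C^\infty(\R)$ vanishes outside $[3,4]$, then
$\varphi M\in C_b^\infty(\R^3)$. In particular, $\zeta\in C_b^\infty(\R^3)$.

{\rm(ii)} On a stochastic basis with $d=1$, let $S$ be an adapted process with
$dS=dW$ on $[3,4]$, and let $\lambda$ and $a$ be real $\cF_3$-measurable random
variables. Then $M(s,\lambda,S(s))$, $s\in[3,4]$, is a continuous martingale,
and
\begin{equation}\label{energy}
\E_3\big[\big(a+M(4,\lambda,S(4))\big)^2\big]\ge4c\qquad\hbox{on }\{\lambda>0\}.
\end{equation}
\end{lemma}

\begin{proof}
(i) The function $\theta_j$ vanishes for $\lambda\le1/j$. Hence it is smooth on
$\R$, and $|\theta_j^{(i)}|\le C_i\,j^{2i}$. Since $\varphi$ vanishes to infinite
order at $4$, we have $|\varphi^{(i)}(s)|\le C_{i,l}(4-s)^l$ for all $i,l$ and
$s\le4$. A given partial derivative of the $j$-th term of $\varphi M$ is
therefore bounded by
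\[
C_l\,j^{p}\sup_{s\le4}\,(4-s)^le^{-j^2(4-s)/2}\le C_l'\,j^{p-2l},
\]
where $p$ depends only on the order of the derivative and $l$ is arbitrary. So
the series converges uniformly with all its derivatives.

(ii) Each process $e^{-j^2(4-s)/2}\sin(jS(s))$ is a martingale on $[3,4]$, and
the weights $\theta_j(\lambda)$ are $\cF_3$-measurable. This proves the first
claim. The standard normal density is at least $c_0$ on $[-\pi,\pi]$, and
$M(4,\lambda,\cdot)$ is $2\pi$-periodic. On $\{\lambda>0\}$, the left side of
\eqref{energy} is thus at least
\[
c_0\int_{-\pi}^{\pi}\Big(a+\sum_j\theta_j(\lambda)\sin(jw)\Big)^2dw
\ge\pi c_0\sum_j\theta_j(\lambda)^2\ge\frac{\pi c_0}2=4c.\qedhere
\]
\end{proof}

\section{Solvability on an enlarged filtration}\label{s3}

We first show that nothing obstructs solvability when the filtration is at our
disposal. This section is not used in the proofs of Sections \ref{s4} and
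\ref{s5}.

\begin{theorem}\label{weak}
Let {\rm(H)} hold. For every $T>0$ and $x\in\R^n$, system \eqref{sys} has a
solution on some stochastic basis.
\end{theorem}

\begin{proof}
We proceed in three steps.

\smallskip
{\it Step 1: A finite-dimensional fixed point.}
Let $h=T/\ell$, $t_i=ih$ and $K=\|\psi\|_\infty+T\|g\|_\infty$. Let
$\e_1,\dots,\e_\ell$ be independent and uniform on $\{-1,1\}^d$, and let $\E^i$
denote conditioning on $\e_1,\dots,\e_i$. For an adapted sequence
$p=(p_i)_{i<\ell}$ with $|p_i|\le K$, define
\begin{align*}
&X_0=x,&X_{i+1}&=X_i+h\,b(t_i,X_i,p_i)+\sqrt h\,\sigma(t_i,X_i,p_i)\e_{i+1},\\
&Y_\ell(t)=\psi(t,X_\ell),&Y_i(t)&=\E^i\big[Y_{i+1}(t)+h\,g(t,t_i,X_i,Y_{i+1}(t),p_i)\big].
\end{align*}
Then $|Y_i(t)|\le K$. The map $p\mapsto(Y_i(t_i))_{i<\ell}$ is a continuous
self-map of a compact convex subset of a Euclidean space. By Brouwer's theorem
we can choose $p$ with $p_i=Y_i(t_i)$.

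Let $\rho$ be a modulus of continuity of $\psi$ and $g$ in $t$. Backward
induction gives
\[
|Y_i(t)-Y_i(t')|\le e^{L_gT}(1+T)\rho(|t-t'|).
\]
So all the functions $Y_i(\cdot)$ lie in one compact set
$\cC\subset C([0,T];\R^m)$, independent of $\ell$.

\smallskip
{\it Step 2: Tightness.}
Let $W^\ell$ and $X^\ell$ be the linear interpolations of
$\sqrt h\sum_{j\le i}\e_j$ and $X_i$. Their laws are tight in the uniform
topology, by fourth moment estimates. Put $Y^\ell(t,s)=Y_i(t)$ for
$s\in[t_i,t_{i+1})$.

For fixed $t$, the sequence $Y_i(t)$ is the sum of a martingale bounded by $2K$
and a process with increments at most $h\|g\|_\infty$. Write
$[s]=\delta\lfloor s/\delta\rfloor$ for $\delta\in(0,1)$. Orthogonality of
martingale increments gives
\begin{equation}\label{osc}
\E\int_0^T|Y^\ell(t,s)-Y^\ell(t,[s])|^2ds\le C(\delta+h),\qquad
\E\sum_{i<\ell}h|Y_{i+1}(t)-Y_i(t)|^2\le Ch .
\end{equation}
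Using a finite net of values of $t$ and the equicontinuity of $\cC$, we obtain
\[
\lim_{\delta\to0}\limsup_{\ell\to\infty}
\E\int_0^T\sup_t|Y^\ell(t,s)-Y^\ell(t,[s])|^2ds=0 .
\]
The $\cC$-valued step functions on a fixed grid form a compact subset of
$L^2(0,T;\cC)$. Hence the laws of $s\mapsto Y^\ell(\cdot,s)$ are tight in that
space.

\smallskip
{\it Step 3: Passage to the limit.}
Let $(W,X,\bar Y)$ be a limit in law along a subsequence. Let $\mathcal G_s$ be
generated by its restriction to $[0,s]$, and let $\F$ be the usual augmentation
of $(\mathcal G_s)$. By Lebesgue differentiation from the left, $\bar Y$ has a
predictable version.

On $[t_i,t_{i+1})$ we have $|p_i-Y^\ell(s,s)|\le C\rho(h)$. Together with
\eqref{osc}, this shows that each Riemann sum in the scheme differs by $o(1)$ in
$L^2$ from the corresponding time integral. These integrals are bounded
continuous functionals of $(X^\ell,Y^\ell)$. The martingale identities of the
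scheme therefore pass to the limit, fourth moments giving uniform integrability.
Thus $W$ and
\[
\mathcal M(s)=X(s)-x-\int_0^sb(r,X(r),\bar Y(r,r))\,dr
\]
are continuous $\F$-martingales with $d\langle W\rangle=I_d\,ds$,
$d\langle\mathcal M,W\rangle=\sigma\,ds$ and
$d\langle\mathcal M\rangle=\sigma\sigma^\top ds$. Here $\sigma$ is evaluated at
$(s,X(s),\bar Y(s,s))$. It follows that $W$ is an $\F$-Brownian motion and
$\mathcal M=\int\sigma\,dW$.

Let $\Gamma(t,s)$ be the expression in brackets in \eqref{ce}, with $\bar Y$ in
place of $Y$. If $u<u'<u''$ and $H$ is a bounded continuous functional of the
restriction to $[0,u]$, the same passage to the limit gives
\[
\E\Big[H\int_{u'}^{u''}\big(\bar Y(t,s)-\Gamma(t,s)\big)ds\Big]=0 .
\]
Using countably many $u$ and $H$, we conclude that
$\bar Y(t,s)=\E[\Gamma(t,s)|\cF_{s-}]$ for almost every $s$.

Let $Y(t,\cdot)$ be the c\`adl\`ag version of $\E_s\Gamma(t,s)$. The field
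$\Gamma$ has a deterministic modulus of continuity in $t$. So we may define $Y$
for rational $t$ and extend it by uniform continuity. A c\`adl\`ag path has
countably many jumps. Hence $Y(\cdot,s)=\bar Y(\cdot,s)$ for almost every
$(s,\omega)$, and $(X,Y)$ is a solution.
\end{proof}

\begin{remark}
If the data do not depend on $t$, neither does the solution just constructed. If
$\sigma=0$, the scheme can be run without the $\e_i$, and it yields a
deterministic solution. The failure in the next section is therefore caused by
the noise.
\end{remark}

\section{Non-existence of adapted solutions}\label{s4}

We now state the main result.

\begin{theorem}\label{main}
Let $0<\tau<T$. There are $C_b^\infty$ functions
\[
b:[0,T]\times\R^3\times\R^2\to\R^3,\qquad\sigma:[0,T]\to\R^3,\qquad
\psi:\R^3\to\R^2
\]
with the following property. For every $x\in\R^3$ and every stochastic basis
with $d=1$, each solution of
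\begin{equation}\label{ex}
X(s)=x+\int_0^sb(r,X(r),Y(r))\,dr+\int_0^s\sigma(r)\,dW(r),\qquad
Y(s)=\E_s[\psi(X(T))]
\end{equation}
satisfies $\P(Y(\tau)\ne Y(\tau-))>0$. In particular, for every $x$, the FBSDE
\eqref{fbsde} with these data and $g=0$ has no adapted solution, and no weak
solution with continuous $Y$.
\end{theorem}

The essential argument is in the next proposition, which will also be used in
Section \ref{s5}.

\begin{proposition}\label{core}
On a stochastic basis with $d=1$, let $\La,V,S$ be continuous adapted processes
such that, on $[1,5]$,
\begin{equation}\label{coresys}\left\{\begin{aligned}
&d\La=k_1Y_2\,ds,\qquad dV=\big[(k_4-k_3)Y_1+\zeta(s,\La,S)\big]ds,\qquad dS=dW,\\
&Y_1(s)=\E_s[\chi(V(5))],\qquad Y_2(s)=\E_s[G(V(5))].
\end{aligned}\right.\end{equation}
Suppose that $A=\{|\La(1)|<c,\ V(1)^2<c\}$ has positive probability. Then
$\P(Y_1(4)\ne Y_1(4-))>0$.
\end{proposition}

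\begin{proof}
Assume that $Y_1(4)=Y_1(4-)$ almost surely. Note that $A\in\cF_1$, that $\La$ is
constant on $[2,5]$, and that $V$ is constant on $[1,3]$. We reach a
contradiction in three steps.

\smallskip
{\it Step 1: The process $Y_1$ reproduces the oscillation.}
For $s\in[3,5]$ put
\[
L(s)=V(1)+M\big(s\wedge4,\La(2),S(s\wedge4)\big),\qquad
N(s)={\bf1}_A\big(Y_1(s)-L(s)\big).
\]
On $A$ we have $|L|\le2$. By Lemma \ref{block}, ${\bf1}_AL$ is a continuous
martingale, so $N$ is a bounded martingale. Since $\int k_3=\int k_4=1$, on $A$
we have
\begin{align*}
V(4)&=V(1)-\int_3^4k_3\big(N+V(1)\big)ds=-\int_3^4k_3N\,ds,\\
V(5)&=V(4)+\int_4^5k_4\big(N+L(4)\big)ds=L(4)+\Delta,\qquad
\Delta:=\int_4^5k_4N\,ds-\int_3^4k_3N\,ds .
\end{align*}
Also $\chi(L(4))=L(4)=L(5)$ on $A$. Hence
\[
N(5)={\bf1}_A\big[\chi(L(4)+\Delta)-\chi(L(4))\big].
\]
Because $0\le\chi'\le1$, this gives $N(5)^2\le N(5)\Delta$.

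The function $q(s)=\E[N(s)^2]=\E[N(5)N(s)]$ is non-negative, non-decreasing and
right-continuous. Taking expectations in the last inequality, we find
\begin{equation}\label{key}
\int_4^5k_4(s)\big(q(5)-q(s)\big)ds+\int_3^4k_3(s)q(s)\,ds\le0 .
\end{equation}
Both integrands are non-negative. Therefore $q=0$ on $[3,4)$ and $q=q(5)$ on
$[4,5]$. In particular $N(4-)=0$. By our assumption $N$ does not jump at time
$4$, so $q(5)=q(4)=0$. Thus $N\equiv0$, and
\begin{equation}\label{V5}
V(5)=V(1)+M\big(4,\La(2),S(4)\big)\in[-2,2]\qquad\hbox{on }A .
\end{equation}

{\it Step 2: The process $Y_2$ detects the sign of $\La(2)$.}
By \eqref{V5}, we have $Y_2(2)=2c-\E_2[V(5)^2]$ on $A$. If $\La(2)\le0$, then
$V(5)=V(1)$, and so $Y_2(2)>c$. If $\La(2)>0$, then \eqref{energy} and the tower
property give $Y_2(2)\le-2c$.

Consider the bounded martingale
\[
R(s)={\bf1}_A\big(\La(1)+Y_2(s)\big),\qquad s\in[1,2].
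\]
Since $|\La(1)|<c$ on $A$, we have shown that
\begin{equation}\label{sign}
R(2)>0\ \hbox{ on }A\cap\{\La(2)\le0\},\qquad
R(2)<0\ \hbox{ on }A\cap\{\La(2)>0\}.
\end{equation}

{\it Step 3: Neither sign is consistent.}
The equation for $\La$ gives ${\bf1}_A\La(2)=\int_1^2k_1R\,ds$. By \eqref{sign}
and the martingale property,
\[
0\ge\E\big[R(2){\bf1}_A\La(2)\big]=\int_1^2k_1(s)\,\E[R(s)^2]\,ds .
\]
Thus $R(s)=0$ almost surely, for almost every $s\in(1,2)$. This has two
consequences. First, $\E R(2)=0$. Second, $\La(2)=0$ on $A$, so \eqref{sign}
gives $R(2)>0$ on $A$. As $R(2)=0$ outside $A$ and $\P(A)>0$, these two facts
contradict each other.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
First let $T=5$ and $\tau=4$. Write $x=(\lambda,v,w)$ and $y=(y_1,y_2)$. The
function $\bar\chi(r)=5\chi(r/5)$ is the identity on $[-10,10]$. Define
\begin{equation}\label{data}
b(s,x,y)=\begin{pmatrix}k_1(s)\bar\chi(y_2)\\
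(k_4(s)-k_3(s))\bar\chi(y_1)+\zeta(s,\lambda,w)\\0\end{pmatrix},\quad
\sigma(s)=\begin{pmatrix}k(s)\\k'(s)\\1\end{pmatrix},\quad
\psi(x)=\begin{pmatrix}\chi(v)\\G(v)\end{pmatrix}.
\end{equation}
These functions are in $C_b^\infty$ by Lemma \ref{block}.

Let $(X,Y)$ solve \eqref{ex}, and write $X=(\La,V,S)$. Since $|Y_1|\le3$ and
$|Y_2|\le9$, the truncation $\bar\chi$ is inactive, and \eqref{coresys} holds.
The drift vanishes on $[0,1]$, so $X(1)=x+\int_0^1\sigma\,dW$. The functions
$k,k',1$ are linearly independent on $[0,1]$, so this Gaussian vector is
non-degenerate. Hence $\P(A)>0$ for every $x$, and Proposition \ref{core}
applies.

For general $\tau$ and $T$, put $a=\min\{\tau/4,T-\tau\}$ and $s_0=\tau-4a$.
Formulas \eqref{data} make sense for all real $s$. Use the coefficients
$a^{-1}b((s-s_0)/a,x,y)$ and $a^{-1/2}\sigma((s-s_0)/a)$, and the same $\psi$.
The component $V$ is constant after time $s_0+5a\le T$. Therefore
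$(X,Y)(s_0+a\,\cdot)$ solves the previous system, driven by the Brownian motion
$a^{-1/2}(W(s_0+a\,\cdot)-W(s_0))$. Its initial value is independent of that
Brownian motion. So again $\P(A)>0$, and the jump occurs at $s_0+4a=\tau$.
\end{proof}

\begin{corollary}\label{cor}
Let $T>0$.
\begin{enumerate}[\rm(i)]
\item There is a coupled EBSVIE \eqref{sys} with $n=3$, $m=d=1$, $g=0$,
$\sigma=\sigma(s)$ and $C_b^\infty$ data that has no adapted solution for any
$x$.
\item Let $\F$ be generated by a two-dimensional Brownian motion $W$. There are
a progressively measurable $\tilde b(s,\omega,x,y)$ and an $\cF_T$-measurable
$\tilde\psi(\omega,x)$, both $\R^2$-valued and of class $C_b^\infty$ in
$(x,y)\in\R^2\times\R^2$ uniformly in $(s,\omega)$, such that
\[
dX=\tilde b(s,X,Y)\,ds+dW,\qquad dY=Z\,dW,\qquad X(0)=x,\quad Y(T)=\tilde\psi(X(T))
\]
has no adapted solution for any $x\in\R^2$.
\item For every stochastic basis with $d=1$ and $L^2(\cF_T)$ separable, there is
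an FBSDE \eqref{ex} with $C_b^\infty$ data that has no solution on that basis
for any $x$.
\end{enumerate}
\end{corollary}

\begin{proof}
In (i) and (ii) we may assume $T=5$, by rescaling time and space.

(i) Choose a smooth function $\vartheta$ with values in $[0,1]$, equal to $1$
for $t\le2$ and to $0$ for $t\ge3$. Take $\sigma$ from \eqref{data}, take $b$
from \eqref{data} with $y_1=y_2=y$, and put
\[
\psi(t,x)=\vartheta(t)G(v)+(1-\vartheta(t))\chi(v).
\]
For an adapted solution we have $Y(t,t)=\E_t[\psi(t,X(5))]$ for almost every
$t$. This equals $\E_t[G(V(5))]$ on $[1,2]$ and $\E_t[\chi(V(5))]$ on $[3,5]$.
So \eqref{coresys} holds, with $\P(A)>0$ as before. Martingales of a Brownian
filtration are continuous, which contradicts Proposition \ref{core}.

(ii) Write $W=(W_1,W_2)$ and put
$\Xi(s)=\int_0^s(k,k')^\top dW_1-W(s)$. With $b$ and $\psi$ from \eqref{data},
let $\tilde b(s,x,y)$ consist of the first two components of
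$b(s,(x+\Xi(s),W_1(s)),y)$. Let $\tilde\psi(x)=\psi((x+\Xi(5),W_1(5)))$. If
$(X,Y,Z)$ were an adapted solution, then $(X+\Xi,W_1)$ and $Y$ would solve
\eqref{ex} with driving motion $W_1$ and continuous $Y$. This contradicts
Theorem \ref{main}.

(iii) The spaces $L^2(\cF_\tau)\ominus L^2(\cF_{\tau-})$, $0<\tau<T$, are
mutually orthogonal. By separability, $\cF_\tau=\cF_{\tau-}$ for some $\tau$.
No martingale jumps at that time, and Theorem \ref{main} applies.
\end{proof}

\begin{remark}
The solution promised by Theorem \ref{weak} can be written down when
$\La(1)=V(1)=0$. Let $\eta=\pm1$ be a fair coin, independent of $W$ and revealed
at time $4$. Then
\[
\La=Y_2=0,\qquad Y_1(s)=\sqrt{2c}\,\eta\,{\bf1}_{\{s\ge4\}},\qquad
V(s)=\int_1^sk_4Y_1\,dr
\]
solves \eqref{coresys}. By \eqref{key}, the coin can be revealed neither before
nor after time $4$. This is why additional Brownian motions do not help.
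\end{remark}

\begin{remark}
For the data of Corollary \ref{cor}(i), no function $\Theta$, however irregular,
yields an adapted solution through $Y(t,s)=\Theta(t,s,X(s))$. So no choice of
generalized solution of \eqref{pde} can restore the Feynman--Kac representation
of \cite{Wang} on the Brownian filtration. We do not claim that non-existence
persists under small perturbations of the data. We also leave open the case of
the local equation \eqref{fbsde} with $m=1$.
\end{remark}

\section{Coupled EBSVIEs and equilibria}\label{s5}

We first treat time-inconsistent control. Let $\F$ be generated by a real
Brownian motion $W$. Admissible controls are progressively measurable processes
with values in a compact interval $\mathbb U$. The state equation and the cost
evaluated at time $t$ are
\begin{align}
&dX=\big[b_0(s,X)+B(s)u\big]ds+\sigma_0\,dW,\qquad X(0)=0,\label{state}\\
&J(t;u)=\E_t\int_t^TD(s-t)\Big[\tfrac12u(s)^2+F(s,X(s))\Big]ds .\label{cost}
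\end{align}
The only source of time-inconsistency is the present-biased discount function
\[
D(r)=1\ \hbox{ for }r\le8,\qquad D(r)=\beta\ \hbox{ for }r>8 .
\]
The number $8$ only fixes the unit of time.

Let $u^{t,\e,v}$ equal $v\in\mathbb U$ on $[t,t+\e)$ and equal $u$ elsewhere.
Following \cite{HJZ}, an admissible $u$ is an {\it open-loop equilibrium} if,
for almost every $t$, every $v\in\mathbb U$ and every sequence $\e\downarrow0$,
\begin{equation}\label{eq}
\liminf\e^{-1}\big[J(t;u^{t,\e,v})-J(t;u)\big]\ge0\qquad\hbox{a.s.}
\end{equation}

\begin{theorem}\label{ti}
Let $\beta\in(0,1)$ and $T=14$. There are a compact interval $\mathbb U$, a
vector $\sigma_0\in\R^5$ and $C_b^\infty$ functions $b_0,B,F$ such that:
\begin{enumerate}[\rm(i)]
\item for each $t$ and each admissible control on $[0,t)$, the cost $J(t;\cdot)$
is uniformly convex in the control on $[t,T]$;
\item problem \eqref{state}--\eqref{cost} has no open-loop equilibrium.
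\end{enumerate}
\end{theorem}

\begin{proof}
{\it Step 1: The data.}
Put $B_i=\sqrt{k_i}$ and $\mathbb U=[-\bar u,\bar u]$, where
$\bar u=9\max\sqrt k$. The state $X=(\La,P,Q,U,S)$ follows
\[
d\La=B_1u\,ds,\quad dP=\big[B_3u-\zeta(s,\La,S)\big]ds,\quad dQ=B_4u\,ds,\quad
dU=B_6u\,ds,\quad dS=dW .
\]
For all admissible controls, the first four components stay in one compact
cube, and they are constant after time $7$. With a large constant $C$, define
\[
h_1=-\La\,G(U)+CU^2,\qquad h_2=-(P+Q)\chi(U)+CU^2,\qquad h_3=-U(Q-P),
\]
\[
f_2=\frac{h_2-h_1}{1-\beta},\qquad f_3=\frac{h_3-h_2}{1-\beta},\qquad
f_1=h_1-\beta(f_2+f_3).
\]
Let $F=k_7f_1+k_{10}f_2+k_{13}f_3$, multiplied by a smooth compactly supported
function of $(\La,P,Q,U)$ that equals one near the cube.

For $t\le7$, the term $f_1$ has weight $1$ in \eqref{cost}. The weight of $f_2$
is $\beta$ for $t\le2$ and $1$ for $t\ge3$. The weight of $f_3$ is $\beta$ for
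$t\le5$ and $1$ for $t\ge6$. Hence
\begin{equation}\label{J}
J(t;u)=\E_t\Big[\tfrac12\int_t^TD(s-t)u(s)^2ds+h(t,X(7))\Big],\qquad t\le7,
\end{equation}
where $h(t,\cdot)$ equals $h_1$ on $[0,2]$, $h_2$ on $[3,5]$, and $h_3$ on
$[6,7]$. On $[2,3]$ and on $[5,6]$ it is a convex combination of the two
adjacent functions.

\smallskip
{\it Step 2: Convexity.}
The variables $\La(7)$ and $U(7)$ are affine in the control. If $t\ge2$, then
$\La$ can no longer be changed, and $P(7)$, $Q(7)$ are affine in the control on
$[t,T]$ as well. For a variation $\dot u$ on $[t,T]$, denote the resulting
variations at time $7$ by dots, and put $I=\int_t^7\dot u^2ds$. Then
$\dot\La^2\le I$ and $(\dot P+\dot Q)^2\le2I$.

If $C$ is large, Young's inequality bounds the second variations of $h_1$ and
$h_2$ from below by $-\frac14\dot\La^2$ and $-\frac14(\dot P+\dot Q)^2$,
respectively. The function $h_3$ enters only for $t\ge5$, when it is linear in
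the only variable still controlled. Since $D(s-t)=1$ for $s\le7$, the second
variation of $J(t;\cdot)$ is at least
$\min\{\beta,\frac12\}\,\E_t\int_t^T\dot u^2ds$. For $t>7$ this bound is
immediate. This proves (i).

\smallskip
{\it Step 3: The equilibrium condition.}
Suppose that $u$ is an equilibrium. A spike at $t\in(1,2)$ changes $\La$ and
$P$, but $h_1$ does not depend on $P$. A spike at $t$ in $(3,4)$, $(4,5)$ or
$(6,7)$ changes only $P$, $Q$ or $U$, respectively. In each case $h(t,\cdot)$ is
linear in the one relevant variable. So \eqref{J} gives, for small $\e$,
\[
J(t;u^{t,\e,v})-J(t;u)=\E_t\int_t^{t+\e}
\Big[\tfrac12\big(v^2-u(s)^2\big)-B_i(s)\big(v-u(s)\big)\gamma_i\Big]ds,
\qquad t\in(i,i+1),
\]
where $i\in\{1,3,4,6\}$ and
\[
\gamma_1=G(U(7)),\qquad\gamma_3=\gamma_4=\chi(U(7)),\qquad\gamma_6=Q(5)-P(5).
\]
Apply Lebesgue's differentiation theorem to $u$ and $u^2$ as $L^2(\Omega)$-valued
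functions. For almost every $t$, the quotient in \eqref{eq} then converges in
$L^1(\Omega)$, and hence almost surely along a sequence. Using a countable dense
set of $v$, we see that $u(t)$ minimizes
$\frac12v^2-vB_i(t)\E_t\gamma_i$ over $\mathbb U$.

For $i=1,3,4$ we have $|\gamma_i|\le9$, so the constraint is inactive and
$u(t)=B_i(t)\E_t\gamma_i$. It follows that $|P(5)|\le4$ and $|Q(5)|\le3$. The
constraint is therefore inactive for $i=6$ too, and
\[
U(7)=\gamma_6\int k_6\,ds=Q(5)-P(5).
\]
Consequently $\La$, $V=Q-P$ and $S$ satisfy \eqref{coresys}, with
$\La(1)=V(1)=0$. Since $\F$ is Brownian, this contradicts Proposition
\ref{core}.
\end{proof}

We turn to mean field games with common noise. Carmona--Delarue--Lacker
\cite{CDL} construct weak equilibria, in which the flow of measures need not be
adapted to the common noise. Their example without strong equilibria relies on a
forward equation with non-Lipschitz coefficients. The following game has
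constant non-degenerate noises and smooth costs.

Let $T=5$. Let $W$ (common) and $W'$ (individual) be independent
four-dimensional Brownian motions, with components indexed by $0,1,3,4$. Put
$\hat B_i(s)=(k_i(s)/(1+s))^{1/2}$. A player has state $X=(\xi,x_1,x_3,x_4)$,
where
\[
d\xi=dW_0+dW_0',\qquad dx_i=\hat B_i\,\alpha\,ds+dW_i+dW_i',\qquad x_i(0)=0 .
\]
Here $\xi(0)$ is standard normal and independent of $(W,W')$. The control
$\alpha$ is real, square integrable, and progressively measurable for the
filtration generated by $\xi(0),W,W'$.

For a law $\mu$ on $\R^4$ with finite second moments, let $S(\mu)$ be the mean
of $\xi$, and let $C_i(\mu)$ be the covariance of $\xi$ and $x_i$. Put
$\La(\mu)=C_1(\mu)$ and $V(\mu)=C_4(\mu)-C_3(\mu)$. Given a flow $(\mu_s)$, write
$\tilde\xi(s)=\xi(s)-S(\mu_s)$. The player minimizes
\begin{multline}\label{mfgcost}
\E\Big[\int_0^5\Big(\tfrac12\alpha^2
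+\alpha\,\tilde\xi\,\hat B_3(s)M\big(s,\La(\mu_s),S(\mu_s)\big)\Big)ds\\
-\tilde\xi(5)\Big(x_1(5)\,G(V(\mu_5))+\big(x_3(5)+x_4(5)\big)\chi(V(\mu_5))\Big)\Big].
\end{multline}
By Lemma \ref{block}, these costs are polynomials of degree at most two in
$(X,\alpha)$, whose coefficients are smooth functions of time and of the first
two moments of $\mu$. A {\it strong equilibrium} is a flow $(\mu_s)$, continuous
in the $2$-Wasserstein distance and adapted to the filtration $\F^W$ of $W$,
together with an optimal control for which $\mu_s$ is the law of $X(s)$ given
$\cF^W_s$.

\begin{theorem}\label{mfg}
This mean field game has no strong equilibrium.
\end{theorem}

\begin{proof}
Suppose that it has one. Then $S(\mu_s)=W_0(s)$. So
$\tilde\xi(s)=\xi(0)+W_0'(s)$ is a martingale independent of $W$, with variance
$1+s$. Put
\[
Y_1(s)=\E[\chi(V(\mu_5))|\cF^W_s],\qquad Y_2(s)=\E[G(V(\mu_5))|\cF^W_s].
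\]
Insert the state equation into \eqref{mfgcost} and condition on the player's
information at time $s$. Up to a constant independent of $\alpha$, the cost
equals $\E\int_0^5(\frac12\alpha^2-\alpha\,\tilde\xi\,\kappa)\,ds$, where
\[
\kappa=\hat B_1Y_2+\hat B_3\big(Y_1-M(s,\La(\mu_s),W_0)\big)+\hat B_4Y_1 .
\]
Hence the optimal control is $\alpha=\tilde\xi\kappa$. The process $\kappa$ is
$\F^W$-adapted, and $\E[\tilde\xi(s)\tilde\xi(r)]=1+r$ for $r\le s$. Therefore
\[
C_i(\mu_s)=\E[\tilde\xi(s)x_i(s)|\cF^W_s]=\int_0^s(1+r)\hat B_i(r)\kappa(r)\,dr .
\]
The products $\hat B_i\hat B_j$ vanish for $i\ne j$, and
$(1+r)\hat B_i^2=k_i$. So $\La(\mu_s)$, $V(\mu_s)$ and $W_0(s)$ satisfy
\eqref{coresys} on the filtration $\F^W$, with $\La(\mu_1)=V(\mu_1)=0$. All
martingales of $\F^W$ are continuous, which contradicts Proposition \ref{core}.
\end{proof}

\end{document}
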